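# Exact shell structure of one-dimensional attractive Fermi mixtures at large mass imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact $T=0$ equation of state of the one-dimensional attractive Fermi mixture in a limit of large mass ratio $\Lambda$. The limit depends on one coupling $\lambda$ and is expressed through the band structure of the Mathieu equation. Below a critical coupling, the trapped gas has the four-shell density profile found numerically for ${}^6$Li-${}^{40}$K. Above it, the light partially polarized shell disappears, so four shells require a field that grows as $\Lambda\ln\Lambda$. At large $\lambda$ the cloud contains at least of order $\lambda$ shells, each locked at a different integer ratio of heavy to light density. The number of shells therefore has no upper bound.

## I. Introduction

A one-dimensional (1D) two-component Fermi gas with contact attraction is solvable by the Bethe ansatz when the masses are equal. In a harmonic trap it separates into two shells: a partially polarized core, and wings that are either fully paired or fully polarized [1,2]. This structure has been observed [3].

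Unequal masses destroy integrability. Bosonization and lattice simulations predict collapse at strong asymmetry and gapped phases at commensurate densities [4–6], and the shells of trapped lattice gases have been studied numerically [7]. For the continuum ${}^6$Li-${}^{40}$K gas, Chung and Bolech [8] used continuous matrix product states to predict four shells whenever the effective field exceeds half the dimer binding energy. At large mass ratio, Givois, Tononi and Petrov [9] treated the heavy atoms in the Thomas-Fermi approximation and found self-bound Peierls chains. To our knowledge, no such shell structure has been derived from the continuum Hamiltonian with controlled errors. The mass dependence of the threshold field and the possible number of shells have also remained open.

In this paper we answer these questions in a limit of large mass ratio, in which the heavy atoms remain fully quantum mechanical. We prove the four-shell structure, find its sharp threshold, and show that arbitrarily many shells occur on the other side of that threshold. The results are asymptotic and do not cover the mass ratio $20/3$ of Ref. [8].

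The mechanism is the Peierls singularity of the light Fermi sea, whose effect on a heavy species has been discussed for Bose-Fermi lattice mixtures [10,11]. We show that it acts as a weak long-range interaction for which mean-field theory becomes exact. The proof adapts methods developed for Lieb-Thirring inequalities at positive density [12,13] and for Kac potentials [14,15].

## II. Model and Results

### A. Model Hamiltonian and $T=0$ Phase Diagram

Light ($\uparrow$) and heavy ($\downarrow$) fermions, with coordinates $x_i$ and $X_j$, move on a ring of length $L$. With $\hbar=1$ and $g>0$,

$$
H=-\sum_i\frac{\partial_{x_i}^2}{2m_\uparrow}-\sum_j\frac{\partial_{X_j}^2}{2m_\downarrow}-g\sum_{i,j}\delta(x_i-X_j).\tag{1}
$$

This is the model of Ref. [8], with $g=4\Delta$. The mass ratio is $\Lambda=m_\downarrow/m_\uparrow$. The dimer binding energy is $\epsilon_b=m_rg^2/2$, with $m_r$ the reduced mass, and the effective field is $h=(\mu_\uparrow-\mu_\downarrow)/2$.

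The pressure is the usual thermodynamic limit

$$
\mathcal P=-\lim_{L\to\infty}L^{-1}\inf\operatorname{spec}(H-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow).
$$

It is convex, and the densities $n_\sigma$ are its derivatives. Write $\mu_\uparrow=k_F^2/2m_\uparrow>0$, and let $\mathcal P_0=2k_F\mu_\uparrow/3\pi$ be the pressure of the light gas alone. The scaling variables are

$$
\lambda=\frac{\Lambda\ln\Lambda}{2\pi}\,\frac{\epsilon_b}{\mu_\uparrow},\qquad
\nu=\Lambda\,\frac{\mu_\downarrow+gk_F/\pi}{\mu_\uparrow}.\tag{2}
$$

Let $\mathcal N(q,E)$ be the number of states per unit length below the energy $E$ for the Mathieu operator $M_q=-\partial_x^2-2q\cos2x$. Define

$$
\Pi(q,\nu)=\int_{-\infty}^{\nu}\mathcal N(q,E)\,dE,\qquad
\Phi_\lambda(\nu)=\max_{q\ge0}\left[\Pi(q,\nu)-\frac{q^2}{\lambda}\right].\tag{3}
$$

**Theorem 1 (equation of state).** *Let $\Lambda\to\infty$ while $(\lambda,\nu)$ converges to a point of $(0,\infty)\times\mathbb R$. Then*

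$$
\Lambda\,\frac{\mathcal P-\mathcal P_0}{k_F\mu_\uparrow}\to\Phi_\lambda(\nu),\qquad
\frac{n_\uparrow}{k_F}\to\frac1\pi,\qquad
\frac{n_\downarrow}{n_\uparrow}\to r(\nu):=\pi\Phi_\lambda'(\nu).\tag{4}
$$

*At a jump of the nondecreasing function $r$, the limit points of $n_\downarrow/n_\uparrow$ lie between its one-sided values.*

As in Ref. [8], we label phases by their densities. They are light fully polarized ($r=0$), light partially polarized ($0<r<1$), fully paired ($r=1$), and heavy partially polarized ($r>1$). Set

$$
\lambda_c=\inf_{q>0}\frac{q^2}{\Pi(q,0)}.\tag{5}
$$

**Theorem 2 (phase diagram).** *The critical coupling satisfies $\pi\le\lambda_c\le3\pi$.*

*(a) If $\lambda<\lambda_c$, there are $0<\nu_1<1<\nu_2<\infty$ such that*

| $\nu$ | $(-\infty,0)$ | $(0,\nu_1)$ | $(\nu_1,\nu_2)$ | $(\nu_2,\infty)$ |
|---|---|---|---|---|
| ratio | $r=0$ | $0<r<1$ | $r=1$ | $r>1$ |

*(b) If $\lambda>\lambda_c$, there is $\nu_c<0$ such that $r=0$ for $\nu<\nu_c$ and $r\ge1$ for $\nu>\nu_c$.*

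*(c) There is an absolute constant $c>0$ such that, for all large $\lambda$, $r\ge c\lambda$ for $\nu>\nu_c$. Moreover, $r$ takes at least $c\lambda$ different integer values, each on an open interval of $\nu$.*

### B. Phase Separation

We treat the trap in the local-density approximation, as in Ref. [8], so that $\mu_\sigma(z)=\mu_\sigma(0)-U(z)$. Write the harmonic potential as $U(z)=\Lambda^{-1}\mu_\uparrow(0)(z/z_0)^2$. For $z$ of order $z_0$, the relative change of $k_F$ is $O(1/\Lambda)$. Hence $\lambda$ is asymptotically constant, and

$$
\frac{n_\downarrow(z)}{n_\uparrow(z)}\to r\!\left(\nu(0)-z^2/z_0^2\right).\tag{6}
$$

The heavy cloud lies inside a much longer light cloud. Every interval of Theorem 2 below $\nu(0)$ becomes a shell whose width is of the order of the heavy cloud's length.

For $\lambda<\lambda_c$ and $\nu(0)>\nu_2$, a heavy partially polarized core is followed by fully paired, light partially polarized and light fully polarized shells. This is the sequence of Ref. [8]. For $\lambda>\lambda_c$, the light partially polarized shell is absent, and the heavy density drops discontinuously to zero. Since $h\simeq\mu_\uparrow/2$ in this limit, the threshold for the four-shell structure is

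$$
h_c\simeq\frac{\Lambda\ln\Lambda}{4\pi\lambda_c}\,\epsilon_b .\tag{7}
$$

The criterion $h>\epsilon_b/2$ proposed for ${}^6$Li-${}^{40}$K therefore does not extend to large mass ratios.

For large $\lambda$ and $\nu(0)\ge0$, the paired shell is absent as well. The profile instead contains a staircase of at least $c\lambda$ commensurate shells.

The physical picture is that the heavy atoms generate their own lattice. A modulation of their density at wave number $2k_F$ opens a gap at the light Fermi points, so the lattice has one light atom per period. The heavy atoms fill its Bloch bands, and $j$ filled bands give $n_\downarrow/n_\uparrow=j$. We verify this density-wave order in Sec. III C.

## III. Method

We use units $2m_\uparrow=k_F=1$, put $\beta=1/\Lambda$, and take $L$ to be a multiple of $\pi$. Then $\mu_\downarrow=\beta\nu-g/\pi$, and Eq. (2) gives

$$
\frac{g^2}{4\pi}\ln\frac1g=\beta\lambda\,[1+o(1)],\qquad g^2\ll\beta\ll g\ll1.\tag{8}
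$$

Energy densities of order $g^2$ are thus negligible. The limit $L\to\infty$ is always taken first. The symbols $c$ and $C$ denote positive constants, with any dependence on parameters shown by subscripts.

### A. Variational Bound

Take a small $t>0$ and start from the light Fermi sea. For $s=1-|k|\in[t,1)$, replace the plane wave $|k\rangle$ by

$$
\cos\theta\,|k\rangle+\sin\theta\,|k-2\operatorname{sgn}k\rangle,\qquad \sin\theta=\frac{t}{4s}.
$$

These orbitals are orthonormal, and their density is $1/\pi$ plus a multiple of $\cos2x$. In the potential $-2t\cos2x$, the replacement lowers the energy per length by

$$
\frac1\pi\int_t^1\left(2t\sin\theta\cos\theta-4s\sin^2\theta\right)ds=\frac{t^2}{4\pi}\ln\frac1t+O(t^2).\tag{9}
$$

Place the heavy atoms in the Fermi sea of $M_q-\nu$. Let $K$ be their kinetic energy per length in units of $\beta$, and let $n_1\ge0$ be the mean of their density times $\cos2x$. Then $\Pi=-K+\nu\mathcal N+2qn_1$.

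In the product of the two states, choose $t=gn_1$. The Hartree energy $-g\mathcal N/\pi$ cancels the shift in $\mu_\downarrow$. Equations (8) and (9) give

$$
\frac{\mathcal P-\mathcal P_0}{\beta}\ge-K+\nu\mathcal N+\lambda n_1^2-o(1)\ge\Pi(q,\nu)-\frac{q^2}{\lambda}-o(1).
$$

Maximizing over $q$ gives the lower bound on the pressure in Eq. (4).

### B. Elimination of the Light Atoms

Fix the heavy positions. Divide the ring into cells $I$ of length $\pi$, containing $N_I$ heavy atoms. Put

$$
V=g\sum_j\delta(x-X_j),\qquad \hat\rho(k)=\sum_je^{-ikX_j},\qquad \xi_p=p^2-1,\qquad A_p=\max(|\xi_p|,g).
$$

**Lemma 1.** *Let $0<\varepsilon<1/2$, $g<1$ and $L>1/g$. Every one-body density matrix $0\le\gamma\le1$ satisfies*

$$
\operatorname{Tr}(\xi-V)\gamma\ge-L\mathcal P_0-\frac{gN_\downarrow}{\pi}-\frac{g^2}{(1-\varepsilon)L}\sum_k\chi(k)|\hat\rho(k)|^2-C_\varepsilon g^2\Big(L+\sum_IN_I^3\Big),\tag{10}
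$$

*where $\chi(k)=L^{-1}\sum_{p:\,|p|\le1<|p+k|}(A_p+A_{p+k})^{-1}$.*

*Proof.* We first show that, for every $0\le\gamma\le1$,

$$
\operatorname{Tr}V\gamma\le\varepsilon\operatorname{Tr}A\gamma+C_\varepsilon g^2\sum_IN_I^3.\tag{11}
$$

For each $e>0$, at most $CeL$ momenta have $A_p<e$. Following Rumin [13], split $\gamma$ at $A=e$, apply the triangle inequality to the square root of its density $\rho$, and integrate over $e$. This gives

$$
\operatorname{Tr}A\gamma\ge\int dx\int_0^\infty de\,\big(\sqrt\rho-\sqrt{Ce}\big)_+^2=c\int\rho^2dx.
$$

The same argument gives $\operatorname{Tr}(p^2+1)\gamma\ge c\int\rho^3dx$.

Let $\gamma_<$ and $\gamma_>$ be the compressions of $\gamma$ to $|p|\le2$ and $|p|>2$. Their densities obey $\rho\le2\rho_<+2\rho_>$. Let $\tau_<$ and $\tau_>$ be the densities of $p\gamma_<p$ and $p\gamma_>p$. For either part and any $s>0$, the elementary Sobolev inequality reads

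$$
\max_I\rho\le(1+s)\int_I\rho+s^{-1}\int_I\tau .
$$

For the low momenta take $s=1$, and apply the bound on $\int\rho^2$ to $\gamma_<$ and to $p\gamma_<p/4$. The Schwarz inequality yields

$$
\operatorname{Tr}V\gamma_<\le Cg\Big(\sum_IN_I^2\Big)^{1/2}(\operatorname{Tr}A\gamma)^{1/2}.
$$

For the high momenta take $s=gN_I/\varepsilon$ and write $\sigma_I=\int_I\rho_>$. Young's inequality gives

$$
gN_I\max_I\rho_>\le\varepsilon\Big(\sigma_I+\sigma_I^3+\int_I\tau_>\Big)+C_\varepsilon(gN_I)^3.
$$

The bracket sums to at most $C\operatorname{Tr}(p^2+1)\gamma_>\le C'\operatorname{Tr}A\gamma$. Rescaling $\varepsilon$ proves Eq. (11).

Now let $\gamma_0$ project onto $|p|\le1$, and put $Q=\gamma-\gamma_0$. The state $\gamma_0$ contributes the first two terms of Eq. (10), up to finite-size corrections that fit into the last term.

Denote the diagonal blocks of $Q$ outside and inside the Fermi sea by $Q^{++}\ge0$ and $Q^{--}\le0$. Set $S=Q^{++}-Q^{--}$. As in Ref. [12], $\gamma^2\le\gamma$ implies $Q^2\le S\le1$. Therefore

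$$
\operatorname{Tr}\xi Q=\operatorname{Tr}|\xi|S\ge\operatorname{Tr}AS-Cg^2L,
$$

$$
\operatorname{Tr}AS\ge(1-\varepsilon)\sum_{|p|\le1<|p'|}(A_p+A_{p'})|Q_{pp'}|^2+\varepsilon\operatorname{Tr}AQ^{++}.
$$

There are three contributions to $-\operatorname{Tr}VQ$. The block $Q^{--}$ contributes a nonnegative amount because $V\ge0$. The block $Q^{++}$ is controlled by Eq. (11). For the off-diagonal blocks, completing the square with $|V_{pp'}|=g|\hat\rho(p-p')|/L$ gives the $\chi$ term of Eq. (10). ∎

We next bound the even function $\chi$. For $k>0$, substitute $s=\xi_{p+k}-\xi_p$ and use $A_p+A_{p+k}\ge\max(s,g)$. Up to a uniform error that vanishes as $L\to\infty$,

$$
\chi(k)\le\frac1{4\pi k}\int_{k|2-k|}^{k(2+k)}\frac{ds}{\max(s,g)}.
$$

Also, $\chi(k)\le C/k^2$ for $k\ge4$. Thus $\chi(k)\le[\ln(1/g)+C]/4\pi k$ near $k=2$. At distance at least $\eta$ from $k=\pm2$, we have $\chi(k)\le C_\eta/(1+k^2)$.

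Fix a length $R$ that is a multiple of $\pi$, and put $W(k)=[\sin(kR/2)/(kR/2)]^2$. Choose $\eta\le\varepsilon$ so that $W\ge1-\varepsilon$ on $[-\eta,\eta]$. By Eq. (8), for small $\beta$,

$$
\frac{g^2\chi(k)}{1-\varepsilon}\le\frac{\beta\lambda_+}{2}\big[W(k-2)+W(k+2)\big]+\frac{C_{\varepsilon,R}\,g^2}{1+k^2},\qquad\lambda_+=(1+C\varepsilon)\lambda.
$$

The last term contributes at most $C_{\varepsilon,R}\,g^2\sum_IN_I^2$, since its Fourier transform decays exponentially. For the first term, Parseval's identity gives

$$
\frac1L\sum_kW(k-2)|\hat\rho(k)|^2=\frac1{R^2}\int_0^L|Z_y|^2dy,\qquad Z_y=\sum_{X_j\in[y,y+R]}e^{-2iX_j}.
$$

Finally, let $T=-\sum_j\partial_{X_j}^2$. The Neumann ground-state energy of $N_I$ fermions in a cell is $\sum_{i=0}^{N_I-1}i^2$. Hence $\sum_IN_I^3\le8T+L$ as quadratic forms. Because $g^2\ll\beta$, all remainders can be absorbed. For small $\beta$ we obtain the many-body inequality

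$$
\frac{H-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow+L\mathcal P_0}{\beta}\ge(1-\varepsilon)T-\nu N_\downarrow-\frac{\lambda_+}{R^2}\int_0^L|Z_y|^2dy-\varepsilon L.\tag{12}
$$

### C. Mean-Field Bound

The right side of Eq. (12) contains an interaction of range $R$ and strength $1/R$. We linearize it in the spirit of Refs. [14–16].

**Lemma 2.** *There are errors $\delta_R$, tending to zero as $R\to\infty$ locally uniformly in $(\lambda,\nu)$, such that*

$$
T-\nu N_\downarrow-\frac{\lambda}{R^2}\int_0^L|Z_y|^2dy\ge-L\,[\Phi_\lambda(\nu)+\delta_R].\tag{13}
$$

*Proof.* The left side equals

$$
\int_0^L\frac{dy}{R}\Big(T_y-\nu N_y-\frac\lambda R|Z_y|^2\Big),
$$

where $T_y$ and $N_y$ count only the atoms in $[y,y+R]$. It suffices to bound the bracket for fermions in that interval with Neumann boundary conditions.

For $z\in\mathbb C$, let $\varphi_z=(\pi R)^{-1/2}e^{-|Z_y-z|^2/2R}$. Gaussian integration gives

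$$
\int\varphi_z^2\,d^2z=1,\qquad\int\sum_j|\partial_{X_j}\varphi_z|^2d^2z=\frac{2N_y}{R},
$$

$$
\int\varphi_z^2\big(|z|^2-2\operatorname{Re}\bar zZ_y\big)d^2z=R-|Z_y|^2.
$$

Put $\nu'=\nu+2/R$. The expectation of the bracket in a normalized state $\Psi$ is then exactly

$$
\int d^2z\,\Big\langle\varphi_z\Psi\Big|\,T_y-\nu'N_y-\frac{2\lambda}{R}\operatorname{Re}\bar zZ_y+\frac{\lambda|z|^2}{R}\,\Big|\varphi_z\Psi\Big\rangle-\lambda .
$$

For each $z$, the operator describes free fermions in a translate of the Mathieu potential with $q=\lambda|z|/R$, plus the constant $Rq^2/\lambda$.

A twisted periodic boundary condition restricts the one-body Neumann form domain by one linear condition. The eigenvalues therefore interlace, and all are at least $-2q$. Averaging over the twist shows that the fermion energy is at least $-R\Pi(q,\nu')-|\nu'|-2q$.

Using $2q\le q^2/\lambda+\lambda$, the bracket is at least

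$$
-R\,\Phi_{\lambda R/(R-1)}(\nu')-|\nu'|-2\lambda .
$$

Since $\Pi(q,\nu)\le\Pi(0,\nu+2q)=O(q^{3/2})$, the maximum in Eq. (3) is attained on a locally uniform compact set. Thus $\Phi$ is continuous in $(\lambda,\nu)$, and Eq. (13) follows. ∎

*Proof of Theorem 1.* Combine Eqs. (12) and (13), and let $\beta\to0$, $R\to\infty$ and $\varepsilon\to0$, in that order. Together with Sec. III A, this proves the limit of the pressure. Convexity in $\nu$ gives the limit of $n_\downarrow$.

For $n_\uparrow$, change $\mu_\uparrow$ by $\pm\beta/g$ at fixed $\mu_\downarrow$. This changes $\nu$ by a bounded amount and $\lambda$ by $o(1)$, so $\mathcal P=\mathcal P_0+O(\beta)$ still holds. Convexity gives $n_\uparrow=1/\pi+O(g+\beta/g)$. ∎

The same bounds establish density-wave order. Let $O_R=L^{-1}R^{-2}\int\langle|Z_y|^2\rangle dy$ in the ground state. Apply Eq. (12) to that state and Eq. (13) with a coupling $\lambda'<\lambda$. After the limits above,

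$$
(\lambda-\lambda')\liminf O_R\ge\Phi_\lambda(\nu)-\Phi_{\lambda'}(\nu)\ge q'^2\Big(\frac1{\lambda'}-\frac1\lambda\Big),
$$

where $q'$ is a maximizer at $\lambda'$. Letting $\lambda'\uparrow\lambda$ gives $\liminf O_R\ge(q_*/\lambda)^2$, with $q_*$ the smallest maximizer at $\lambda$. Inside a plateau of positive density we have $q_*>0$, because $\Pi(0,\cdot)$ has no affine piece of positive slope.

### D. Solution of the Mathieu Problem

We now prove Theorem 2. For $q>0$, the band edges of $M_q$ are the Mathieu characteristic values $a_0<b_1<a_1<b_2<a_2<\cdots$. Each band holds $1/\pi$ states per unit length. The only numerical inputs are the tabulated values [17]

$$
\begin{gathered}
a_0(5)>-5.81,\qquad a_1(5)>1.85,\\
a_0(20)>-31.32,\qquad a_1(20)>-14.50,\qquad a_2(20)>1.15 .
\end{gathered}\tag{14}
$$

The function $a_1$ is the lowest eigenvalue in its symmetry class, so it is concave in $q$. Since $a_1(0)=1$, we have $a_1>1$ on $(0,5]$. The trial function $\cos x$ gives $b_1\le1-q$.

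The set of maximizers in Eq. (3) is compact and upper semicontinuous in $\nu$. The one-sided derivatives of $\Phi_\lambda$ are the least and greatest values of $\mathcal N(q,\nu)$ on this set. Since $\partial_q\Pi=2n_1$, every maximizer satisfies

$$
q=\lambda n_1\le\lambda\,\mathcal N(q,\nu)\le\frac{\lambda}{\pi}\sqrt{(\nu+2q)_+}.\tag{15}
$$

A Bloch function $u_k$ of energy $E(k)$, normalized on one period, carries a constant current $J=\operatorname{Im}\bar u_ku_k'$, and $E'(k)=2\pi J$.

**Bounds on $\lambda_c$.** Put one orbital proportional to $\cos^2x$ between each pair of neighboring barrier tops. This gives $\pi\Pi(q,0)\ge4(q-1)/3$, and the choice $q=2$ yields $\lambda_c\le3\pi$.

The positive function $e^{(q/2)\cos2x}$ has local energy $-q^2\sin^22x$, so $a_0\ge-q^2$. For $q\le5$ only the first band reaches below zero, and hence $\pi\Pi(q,0)\le q^2$. For $q\ge5$ we have $\pi\Pi(q,0)\le\frac23(2q)^{3/2}\le q^2$. Thus $\lambda_c\ge\pi$.

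**Part (a).** For $\lambda<\lambda_c$, the only maximizer at $\nu=0$ is $q=0$. Hence $\Phi_\lambda=0$ for $\nu\le0$, and $r(0^+)=0$. The bound $\Phi_\lambda(\nu)\ge\Pi(0,\nu)=2\nu^{3/2}/3\pi$ shows that $r>0$ for $\nu>0$ and that $r$ is unbounded. It remains to find a plateau at $r=1$.

Take $\nu=1$. Equation (9) with $t=q$ shows that $q=0$ is not a maximizer. Equation (15) and $\lambda<3\pi$ give $q<20$.

To exclude $5\le q\le20$, use $\pi\Pi(q,1)\le\sum_j(1-a_j)_+$. By Eq. (14), this is at most $6.81$ at $q=5$ and $47.82$ at $q=20$. Convexity of $\Pi$ in $q$ then gives, on $[5,20]$,

$$
\pi\Pi(q,1)\le3q-8<\frac{q^2+2}{3}\le\frac{\pi q^2}{\lambda}+\pi\Pi(0,1).
$$

All maximizers therefore lie in $(0,5)$, where $b_1<1<a_1$. By upper semicontinuity, for $\nu$ near $1$ the Fermi level lies in the first gap for every maximizer. Thus $r=1$ on an open interval around $\nu=1$, and monotonicity completes the proof.

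**Part (b).** Here $\Phi_\lambda(0)>0$, while Eq. (15) gives $\Phi_\lambda=0$ for very negative $\nu$. Let $\nu_c<0$ be the largest zero of $\Phi_\lambda$. Maximizers just above $\nu_c$ obey $2q>|\nu|$, so there is a maximizer $q>0$ at $\nu_c$. It satisfies $\Pi=q^2/\lambda$. We must show that its filling $f=\pi\mathcal N(q,\nu_c)$ is at least one.

Suppose that $0<f<1$. For the first-band states $0<k<f$, define

$$
\kappa=\langle\cos2x\rangle,\qquad s=\langle\sin^22x\rangle,\qquad G=\int_0^\pi(|u_k|')^2dx .
$$

Let a bar denote the average over $k\in(0,f)$, and put $D=\nu_c-\bar E$. The relations $\Pi=\mathcal ND=q^2/\lambda$ and $q=\lambda\mathcal N\bar\kappa$ give $D=q\bar\kappa$.

The phase of $u_k$ advances by $\pi k=J\int|u_k|^{-2}dx$ over one period. The kinetic energy is therefore $G+kE'/2$, and the Schwarz inequality gives $E'\le2k$. Integration by parts shows that $D=\overline{kE'}\le2/3$. It follows that

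$$
\bar E=\bar G+\frac D2-2q\bar\kappa=\bar G-\frac{3D}2\ge-1,\qquad\nu_c=\bar G-\frac D2 .\tag{16}
$$

We now bound $\bar G$ from below. The Fourier coefficients of $u_k$ can be chosen positive, by the Perron-Frobenius theorem. Thus $\langle\cos4x\rangle>0$, that is, $s<1/2$.

With $v=-2q\cos2x$, the density $\rho=|u_k|^2$ solves $\rho'''=4(v-E)\rho'+2v'\rho$. Multiplying by $\sin2x$ and integrating gives

$$
(1-E)\kappa=q(2-3s)>q/2 .
$$

Jensen's inequality and Eq. (16) yield $\bar\kappa>q/[2(1-\bar E)]\ge q/4$.

Finally, $\kappa=-\int\sin2x\,|u_k|\,|u_k|'\,dx$ implies $G\ge\kappa^2/s\ge2\kappa^2$. Hence $\bar G\ge2\bar\kappa^2>q\bar\kappa/2=D/2$. Equation (16) now gives $\nu_c>0$, a contradiction.

**Part (c).** In each period, fill the lowest $j$ Dirichlet states of the interval $|x|<\pi/6$, where the potential is at most $-q$. This gives $\pi\Pi\ge j(q+\nu-9j^2)$. The choices $q=\lambda j/2\pi$ and $j=\lfloor\lambda/72\pi\rfloor$ show that $\nu_c<-c_0\lambda^2$ for large $\lambda$, with $c_0=10^{-4}$.

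For $\nu_c<\nu<0$, any maximizer obeys

$$
0<\Phi_\lambda\le\mathcal N(\nu+2q)-\frac{q^2}{\lambda}\le\mathcal N(\nu+\lambda\mathcal N).
$$

Thus $\mathcal N>|\nu|/\lambda$. Letting $\nu\downarrow\nu_c$ proves the first assertion.

To count plateaus, consider $\mathcal I=[-c_0\lambda^2,-c_0\lambda^2/2]$. On this interval, $2q>|\nu|$ and Eq. (15) give

$$
c\lambda^2\le q\le C\lambda^2,\qquad\mathcal N\le C\lambda .
$$

We show that plateaus cover almost all of $\mathcal I$ and that each one is short.

*Plateaus cover almost all of $\mathcal I$.* Let $\phi=\sin3x$ on $[\pi/3,2\pi/3]$ and zero elsewhere in the period. For a Bloch state with $E\le0$, we have $v-E\ge q$ on the support of $\phi$. Testing the eigenvalue equation against $\phi^2u_k$ gives

$$
\|(\phi u_k)'\|^2+q\|\phi u_k\|^2\le\int\phi'^2|u_k|^2dx\le9 .
$$

Since $J\int\phi^2=\operatorname{Im}\int\phi\bar u_k(\phi u_k)'$, this implies $|E'|\le54/\sqrt q$. The density of states $1/\pi|E'|$ in these bands is therefore at least $c\lambda$.

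The convex function $\Phi_\lambda$ is twice differentiable almost everywhere. For a maximizer $q$ at $\nu$, the function $\Pi(q,\cdot)-q^2/\lambda$ touches it from below at $\nu$. If $\nu$ belongs to the spectrum of $M_q$ and $\Phi_\lambda''(\nu)$ exists, it follows that $\Phi_\lambda''(\nu)\ge c\lambda$.

But $\int_{\mathcal I}\Phi_\lambda''\,d\nu\le C\lambda$, so such points have total measure at most $C$. At almost every other point of $\mathcal I$, the Fermi level lies in a gap and $r$ is an integer.

*Each plateau is short.* On a plateau $\Phi_\lambda$ is affine. Take a maximizer $q$ at an interior point. The convex function $\Pi(q,\cdot)-q^2/\lambda$ lies below $\Phi_\lambda$ and touches it there, so the two agree on the whole plateau. The plateau thus lies in a single gap of $M_q$.

We bound the width $w$ of the gap above $j$ filled bands by a sum-rule argument of Payne-Pólya-Weinberger type [18]. The sum of the lowest $j$ Bloch energies is smooth and periodic in $k$, so its second derivative vanishes at some $k$. At that point, second-order perturbation theory and the commutator $[p,[M_q,p]]=v''\le8q$ give

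$$
\sum_{i\le j<l}\frac{|p_{il}|^2}{E_l-E_i}=\frac j4,\qquad\sum_{i\le j<l}(E_l-E_i)|p_{il}|^2\le4qj .
$$

Since $E_l-E_i\ge w$, we obtain $w\le4\sqrt q\le C\lambda$.

Integer plateaus cover a length $c_0\lambda^2/2-C$ of $\mathcal I$, and each covers at most $C\lambda$. There are therefore at least $c\lambda$ of them. ∎

## IV. Conclusions and Outlook

We have derived the equation of state of the nonintegrable attractive Fermi mixture in the limit of large mass ratio at fixed $\lambda$, from matching upper and lower bounds on the many-body energy. The four-shell profile of Ref. [8] occurs for $\lambda<\lambda_c$ and fails for $\lambda>\lambda_c$, which fixes the threshold field in Eq. (7). At large $\lambda$ it is replaced by a staircase with arbitrarily many commensurate shells. Commensurate phases were predicted by bosonization [5]. Here they are shown to survive the competition with phase separation and to occupy finite shells.

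Three limitations remain. First, the neglected terms vanish only logarithmically in $\Lambda$, so Eq. (7) is not a quantitative prediction for ${}^6$Li-${}^{40}$K. Second, the plateaus are properties of the limiting density ratio. We have not proved an excitation gap at finite $\Lambda$, or Fulde-Ferrell-Larkin-Ovchinnikov correlations in the partially polarized shells. Third, the trap is treated in the local-density approximation.

Continuum matrix-product calculations at increasing mass ratio could test the two new signatures: the loss of the light partially polarized shell, and the appearance of successive integer plateaus.
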